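# Isomorphisms of Parity Games in μ-Bicomplete Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santocanale interpreted parity games as functors on μ-bicomplete categories. He conjectured that natural isomorphism of these functors, in all such categories, coincides with some game-theoretic equivalence. We define such an equivalence and prove the conjecture. Once forced moves are removed, the ways in which a player can complete his turn form a topological space. Two games are equivalent when these spaces can be matched by homeomorphisms, turn after turn, so that matched plays have the same winner. We also prove that the equivalence is decidable. Isomorphism is therefore decidable for all types built from finite sums, finite products and arbitrarily nested initial algebras and final coalgebras. The case of one player shows that it is decidable whether two ω-regular languages are homeomorphic.

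**Keywords:** parity games, μ-bicomplete categories, type isomorphisms, inductive and coinductive types, Whitman's condition, ω-regular languages.

## 1 Introduction

A data type usually has many descriptions. Unary and binary numerals are initial algebras of different functors, and their universal properties suffice to prove them isomorphic. The natural numbers are also in bijection with the conatural numbers $\nu z.(1+z)$, but that bijection is peculiar to sets. A basic problem about inductive and coinductive types is to determine which isomorphisms follow from the universal properties alone.

Santocanale [21] introduced the natural setting for this problem. A category is *μ-bicomplete* if it interprets every term built from variables, finite sums, finite products and the binders $\mu$ and $\nu$. He showed that these terms can be exchanged for parity games, and that in sets a game denotes its winning strategies. His paper ends with the conjecture that a game-theoretic equivalence can be defined which holds exactly when two games denote naturally isomorphic functors in every μ-bicomplete category. We supply the definition, prove the conjecture, and show that the equivalence is decidable.

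Since sums are associative, the equivalence must treat consecutive moves of one player as a single *turn*. A turn can be infinite, so the turns from a position form a topological space. The topology is what an isomorphism must preserve. For example, $\nu z.(z+z)$ gives the Cantor space, $\nu x.\mu y.(x+y)$ the irrationals, and $\mu x.\nu y.(x+y)$ the rationals. We compare two games by letting one player choose a homeomorphism between the spaces of turns and another choose the turn after which the comparison continues.

To obtain homeomorphisms from an isomorphism, we prove Whitman's condition for free μ-bicomplete categories and represent their arrows by strategies. The converse is harder, because an arbitrary homeomorphism need not be definable by induction and coinduction. We show that it leaves a numerical trace, which is a winning strategy in a finite game about counting paths. A strategy with finite memory in that game is then converted into an isomorphism by three elementary laws and their duals. The finite game also gives the decision procedure.

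Without fixed points, Di Guardia and Laurent [10] classified the isomorphisms of multiplicative-additive linear logic, and Laurent [16] used games for the polarized case. Fiore [11] studied the isomorphisms of recursive polynomial types that follow from folding, unfolding and distributivity, a setting which does not separate $\mu$ from $\nu$. Whitman's condition for free bicomplete categories is due to Joyal [15]. Its finite version, and the difficulties caused by empty sums and products, are treated in [8, 7]. On the topological side, Head [13] used Pierce's classification of compact spaces of finite type [18] to decide homeomorphism of *closed* ω-regular languages. Our theorem removes the restriction to closed languages.

Section 2 fixes notation and gives three ways of rewriting a game. Section 3 defines the equivalence and states the main theorem. Section 4 derives equivalence from isomorphism. Section 5 introduces the finite game, and Section 6 turns its strategies into isomorphisms and gives examples. Section 7 contains concluding remarks.

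## 2 Notation and Preliminaries

### 2.1 Notation

We write $gf$ for $f$ followed by $g$. Terms are built from variables by finite sums, finite products and the binders $\mu z$ and $\nu z$. The empty sum is $0$ and the empty product is $1$. The *unfolding* of $\theta z.A$, for $\theta\in\{\mu,\nu\}$, is $A[\theta z.A/z]$.

We write $A\cong B$ if the two terms denote naturally isomorphic functors in every μ-bicomplete category. This is a congruence and is stable under substitution. The opposite of a μ-bicomplete category is μ-bicomplete, so every statement has a dual.

We let $\mathbb N_\omega=\mathbb N\cup\{\omega\}$, with the arithmetic of countable cardinals. Paths in a graph are ordered by the prefix relation, and the words *incomparable* and *antichain* refer to this order.

### 2.2 Systems of Equations and Parity Games

A *system* consists of a finite set of unknowns $p$, each with a height $h(p)\in\mathbb N$ and a term $E_p$. List the unknowns as $p_1,\dots,p_n$ by nondecreasing height. Let $\theta_i$ be $\nu$ if $h(p_i)$ is even and $\mu$ otherwise. The system is solved by elimination:
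$$U_i=\theta_ip_i.(E_{p_i}\rho_1\cdots\rho_{i-1}),\qquad \rho_i=[U_i/p_i],\qquad S_p=p\,\rho_1\cdots\rho_n. \tag{1}$$
The unfolding of $S_p$ is $E_p[S_q/q]_q$. By the Bekič property [21, §2], unknowns of equal height may be solved simultaneously, so their order is immaterial up to isomorphism.

Suppose that the equations of a subset of the unknowns mention no other unknown. We can then solve that subset, solve the rest with the subset as variables, and substitute. This gives the same terms as (1), because substitution commutes with binding.

A *parity game* $G$ is a finite graph of positions and moves, with parallel moves allowed. Each position has a height. It is either owned by one of the players $\sigma,\pi$, or it is a *leaf*, which has no moves and is labelled by a variable. A *dead end* is an owned position without moves, and its owner loses there. An infinite play is won by $\sigma$ when the greatest height occurring infinitely often is even.

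A game is a system. The term $E_p$ is the sum of the targets of the moves from $p$ if $\sigma$ owns $p$, their product if $\pi$ owns $p$, and the label if $p$ is a leaf. We write $|G|_p$ for $S_p$. Up to conventions on heights and leaves, this is the interpretation in [21]. We use three results of that paper.

* **(F1)** From a term $A$ one can compute a game $G$ and a position $p$ with $A\cong|G|_p$.
* **(F2)** In sets, $|G|_p$ is the set of deterministic winning strategies of $\sigma$ from $p$, where at a leaf $\sigma$ must choose an element of the set interpreting the label. The injection associated with a move prefixes that move to a strategy.
* **(F3)** Accessible functors $\mathcal C\times\mathcal D\to\mathcal C$ between locally presentable categories have parameterized initial algebras and final coalgebras, and these are accessible.

Parity games are determined, and evaluating $|G|_p$ in the two-element lattice gives the winner [1]. We also use Rabin's theorems [19]: monadic second-order logic on a finitely branching regular tree is decidable, and a satisfiable formula is satisfied by regular sets of nodes.

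### 2.3 Heights, Covers and Schedules

The first two lemmas are categorical forms of familiar fixed point identities [1, 4]. The graph of a system has an edge from $p$ to each unknown free in $E_p$.

**Lemma 2.1.** *Let $h,h'$ be two height functions for the same equations. If on every closed path their maxima have the same parity, then the two solutions are isomorphic.*

*Proof.* We use induction on the number of unknowns. If the graph has no edges, the binders are vacuous. If it is not strongly connected, split the system as in §2.2 and apply the induction hypothesis to both parts.

Otherwise some closed path visits every unknown. Hence the last unknown $a$ for $h$ and the last unknown $b$ for $h'$ have the same binder. If $a=b$, apply the induction hypothesis to the other unknowns.

If $a\ne b$, obtain $h''$ from $h$ by raising $b$ to height $h(a)$. This changes the parity of no closed path, since those through $b$ already have the parity of $h'(b)$. For $h''$ we may list either $a$ or $b$ last. The case $a=b$ therefore compares $h''$ with both $h$ and $h'$. ∎

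A *cover* $\varphi:K\to G$ is a morphism of graphs that preserves owners, labels and heights, and maps the moves from each $k$ bijectively to the moves from $\varphi k$.

**Lemma 2.2.** *If $\varphi$ is a cover, then $|K|_k\cong|G|_{\varphi k}$.*

*Proof.* Solve both systems one height at a time. Let $G_j$ and $K_j$ be the sets of positions of height $j$. Reindexing $\varphi^*:\mathcal C^{G_j}\to\mathcal C^{K_j}$ has both adjoints, given by sums and products over the fibres. By induction on $j$, it commutes up to natural isomorphism with the functors whose fixed points are taken at height $j$.

A left adjoint that commutes with two endofunctors lifts to a left adjoint between their categories of algebras [14], and so preserves initial algebras. Dually, a right adjoint preserves final coalgebras. This completes the induction. ∎

The *height* $h(u)$ of a finite path is the greatest height on it, both ends included. Its *type* is the pair $(\operatorname{end}u,h(u))$.

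A *schedule* on $G$ consists of a finite set $Q$ and, for each $q\in Q$:

* a position $p_q$;
* an antichain $D_q$, possibly empty, of nonempty finite paths from $p_q$;
* a map $\ell:D_q\to Q$ whose fibres are regular languages, with $\operatorname{end}u=p_{\ell(u)}$.

Cut the tree of paths from $p_q$ at $D_q$, turning each $u\in D_q$ into a leaf labelled by a new variable $y_{\ell(u),h(u)}$. This tree is the tree of paths of a finite game $G_q$, obtained from the product of $G$ with an automaton. We take $G_q$ so that no move enters its root, and let $B_q$ be the term denoted by the root. By Lemma 2.2, $B_q$ depends only on the tree, up to isomorphism.

The *return system* of the schedule has unknowns $y_{q,j}$, where $j$ ranges up to a fixed bound on the heights. The unknown $y_{q,j}$ has height $j$ and term $B_q$. The *cover of the schedule* is the disjoint union of the games $G_q$, with each move into a leaf $y_{q',j}$ redirected to the root of $G_{q'}$ and those leaves discarded. It is a cover of $G$.

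**Lemma 2.3.** *The solution of the return system at $y_{q,j}$ is isomorphic to $|G|_{p_q}$.*

*Proof.* Redirect the moves into leaves $y_{q,j}$ instead to a new copy of the root of $G_q$, and call this copy $y_{q,j}$. We again obtain a cover of $G$.

Give $y_{q,j}$ the height $N+j$, where $N$ is even and exceeds all heights. A closed path that meets the new positions is cut by them into segments, and the height of each segment is the index $j$ at its end. So Lemma 2.1 permits this change. Eliminating the positions of height below $N$ now leaves the return system, with its heights shifted by $N$. ∎

## 3 Equivalent Parity Games

We first remove the parts of a game in which there is nothing to choose. A move is *winning* if the player who makes it wins from its target.

**Definition 3.1.** A position is *trivial* if no leaf is reachable from it and no reachable position has two winning moves. A game is *reduced* if no position has exactly one move, every trivial position is a dead end, and no move leads to a dead end of the player who makes it.

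**Lemma 3.2.** *A trivial position denotes $1$ if $\sigma$ wins from it, and $0$ otherwise.*

*Proof.* Call an arrow from $1$ a point. If a term is true in the two-element lattice, then it has a point whenever its true variables are interpreted by objects with points. This follows by induction on the term. For $\mu z.A$, the truth value is that of $A$ with $z$ false. For $\nu z.A$, it is that of $A$ with $z$ true, and a point of $A[1/z]$ is a coalgebra on $1$. In particular, in a game without leaves, a position won by $\sigma$ denotes an object with a point.

We may assume that all positions are trivial. Let $e_p$ be $1$ or $0$ according to the winner from $p$. Triviality gives $E_p(e)\cong e_p$. It suffices to show, by induction on $i$, that the term $U_i$ of (1) evaluated at $e$ is isomorphic to $e_{p_i}$. By duality assume $e_{p_i}=1$.

Let $\Phi(Z)$ be the body of $U_i$, with $Z$ for $p_i$ and $e$ for the later unknowns. The induction hypothesis gives $\Phi(1)\cong1$. If $\theta_i=\nu$, then $1$ is the final coalgebra.

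Suppose $\theta_i=\mu$. The only winning strategy of $\sigma$ from $p_i$ always plays the unique winning move. It cannot return to $p_i$ through earlier positions, since that cycle could be repeated and $\sigma$ would lose. So it still wins if a return to $p_i$ counts as a loss and each later position is a dead end with its original winner. Hence $\Phi(0)$ has a point, which gives points $c_Z$ of $\Phi(Z)$ natural in $Z$. An arrow $z:1\to Z$ is a morphism to an algebra $b:\Phi(Z)\to Z$ exactly when $z=b\,\Phi(z)\,c_1=b\,c_Z$. Thus $1$ is the initial algebra. ∎

**Proposition 3.3.** *From $(G,p)$ one can compute a reduced game $G'$ and a position $p'$ with $|G|_p\cong|G'|_{p'}$.*

*Proof.* Replace each trivial position by a dead end with the same winner, using Lemma 3.2. Then delete each move to a dead end of the player who makes it, using the unit laws.

A position is nontrivial exactly when it can reach a leaf, or a position that reaches no leaf and has two winning moves. Both operations preserve this property. A position with just one move is now nontrivial, and its chain of forced moves ends at a leaf or at a nontrivial position with at least two moves.

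Let $Q$ be the set of positions that do not have exactly one move. Let $D_q$ consist of the paths from $q$ to the next position in $Q$. The return system is, up to unary sums and products, a reduced game. Apply Lemma 2.3, after following the forced moves from $p$. ∎

We call $(G',p')$ the *reduction* of $(G,p)$. A position of a reduced game is a leaf, a dead end, or *branching*, meaning that it has at least two moves.

For a player $\varepsilon$, an *$\varepsilon$-path* is a path all of whose moves are made by $\varepsilon$.

**Definition 3.4.** Let $p$ be a branching position of a reduced game, owned by $\varepsilon$. A *turn* from $p$ is either a finite $\varepsilon$-path from $p$ whose end is not owned by $\varepsilon$, or an infinite $\varepsilon$-path from $p$ won by $\varepsilon$. For a finite $\varepsilon$-path $u$ from $p$, let $[u]$ be the set of turns extending $u$. The space $\mathcal T_p$ is the set of turns, with the sets $[u]$ as a base of clopen sets.

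No $[u]$ is empty. Otherwise every position reachable from the end of $u$ would be owned by $\varepsilon$ and every play from it lost by $\varepsilon$, which is impossible in a reduced game. Since there are no forced moves, it follows that
$$[u]\subseteq[v]\iff v\text{ is a prefix of }u, \tag{2}$$
and that the isolated points of $\mathcal T_p$ are exactly the finite turns.

**Definition 3.5.** The *turn game* of two reduced games $G,H$ is played by Duplicator and Spoiler on pairs $(p,q)$ of positions.

* If $p$ and $q$ are branching and have the same owner, Duplicator chooses a homeomorphism $\eta:\mathcal T_p\to\mathcal T_q$. Spoiler chooses a finite turn $u$, and play continues from $(\operatorname{end}u,\operatorname{end}\eta u)$. A player who cannot choose loses.
* Otherwise play stops. Duplicator wins if $p,q$ are leaves with the same label or dead ends with the same owner, and she loses if not.

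An infinite play traces an infinite path in each of $G$ and $H$. Duplicator wins it if these paths have the same winner.

Two pointed parity games are *equivalent* if Duplicator has a winning strategy in the turn game of their reductions, starting from the distinguished positions.

**Theorem 3.6.** *For pointed parity games $(G,p)$ and $(H,q)$ with labels in $X$, the following are equivalent.*

1. *$|G|_p$ and $|H|_q$ denote naturally isomorphic functors in every μ-bicomplete category.*
2. *They are isomorphic objects of the free μ-bicomplete category on $X$.*
3. *$(G,p)$ and $(H,q)$ are equivalent.*

*Moreover, these conditions are decidable.*

The proof occupies the next three sections. By Proposition 3.3 we may assume that $G$ and $H$ are reduced. Condition 1 implies condition 2 by evaluation at the generators.

## 4 Free μ-Bicomplete Categories

Let $\mathcal F$ be the free μ-bicomplete category on $X$. Its objects are the terms over $X$. Its arrows are generated from identities, injections, projections and the structure maps of fixed points by composition, tupling, cotupling, iteration and coiteration. They are identified as required by the universal properties. In this section we prove that condition 2 implies condition 3.

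### 4.1 Whitman's Condition

Let $P$ be a variable or a product $\prod_iP_i$. Put $Y(A)=\mathcal F(P,A)$ and $L(A)=\coprod_i\mathcal F(P_i,A)$, with $L(A)=\emptyset$ if $P$ is a variable. Composition with the projections gives $\lambda:L\to Y$.

The following is Joyal's softness condition [15] for $\mathcal F$. We prove it by gluing, in analogy with Day's doubling argument for lattices [9].

**Proposition 4.1.** *For a finite sum $B=\sum_jB_j$, the canonical maps make $Y(B)$ the pushout of*
$$\textstyle\coprod_jY(B_j)\longleftarrow\coprod_jL(B_j)\longrightarrow L(B).$$

*Proof.* Let $\mathcal D$ have as objects the objects $A$ of $\mathcal F$ equipped with a factorization $L(A)\to S\to Y(A)$ of $\lambda_A$ in sets. Its arrows are the compatible pairs of an arrow of $\mathcal F$ and a function. The projection $\mathcal D\to\mathcal F$ is a bifibration: direct images $f_!$ are pushouts and inverse images $f^*$ are pullbacks. Its fibres are locally presentable.

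Since $Y$ preserves products, a finite product in $\mathcal D$ has middle set $\prod_jS_j$. A finite sum of objects $(B_j,S_j)$ has as middle set the pushout of $\coprod_jS_j\leftarrow\coprod_jL(B_j)\to L(B)$.

We claim that each term defines a functor on $\mathcal D$ which lies over its functor on $\mathcal F$ and is accessible on products of fibres. Only the binders need an argument. Let $\tilde F$ be such an endofunctor over $F$, and let $a:FI\to I$ be initial. The endofunctor $\Phi=a_!\tilde F$ of the fibre over $I$ has an initial algebra $R$ by (F3), and $R$ is an $\tilde F$-algebra over $a$.

Let $Z$ be any $\tilde F$-algebra, and let $k$ be the unique morphism from $I$ to its underlying $F$-algebra. The structure of $Z$ induces a $\Phi$-algebra structure on $k^*Z$. Every morphism $R\to Z$ lies over $k$, and these morphisms correspond to the $\Phi$-algebra morphisms $R\to k^*Z$. So $R$ is initial. Its dependence on parameters is accessible on fibres by (F3). Final coalgebras are treated dually, and the claim follows.

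By freeness, the projection has a section $A\mapsto(A,S(A))$ that preserves the structure and has $S(x)=Y(x)$ on variables. We obtain natural transformations $l:L\to S$ and $r:S\to Y$ with $rl=\lambda$.

If $P$ is a product, let $w\in S(P)=\prod_iS(P_i)$ have components $l(\mathrm{id}_{P_i})$. If $P$ is a variable, let $w=\mathrm{id}_P$. In both cases $r(w)=\mathrm{id}_P$. Define $e:Y\to S$ by $e(f)=S(f)(w)$. Then $re=\mathrm{id}$ and $e\lambda=l$. The square in the statement is thus a retract of the corresponding square for $S$, which is a pushout. ∎

Call an arrow from $P$ *tight* if it factors through no projection of $P$. A tight element of $Y(B_j)$ is identified with nothing else in the pushout. Hence:

**Corollary 4.2.** *A tight arrow $P\to\sum_jB_j$ equals $\mathrm{in}_jk$ for a unique pair $(j,k)$. An arrow $\mathrm{in}_jk$ is tight if and only if $k$ is tight.*

For a position $p$ of a reduced game, write $A_p$ for the unfolding of $|G|_p$. It is a sum, a product or a variable, and we identify it with $|G|_p$ through the structure isomorphism.

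**Lemma 4.3.** *If $p$ is a leaf or is owned by $\pi$, then the identity of $A_p$ is tight.*

*Proof.* Call $B$ *almost terminal* if $\mathcal F(Z,B)$ is a singleton for every $Z$ that has an arrow to $0$. Define *almost initial* dually. For almost terminal $B$, the projection $0\times B\to B$ equals the composite $0\times B\to0\to B$. We make three observations, each of which has a dual.

(i) *If the identity of a product factors through a projection, the other factors are almost terminal.* That projection is monic. Two arrows from $Z$ to another factor can be completed, by the same arrows through $0$, to two arrows into the product. These agree on the monic projection, so they are equal.

(ii) *If $A_r$ is almost terminal, then $\sigma$ wins from $r$ even when leaves count as his losses.* Interpret the equation above in the opposite of the category of sets, with singletons for the variables. By (F2), $A_r$ becomes the set $W$ of winning strategies of $\pi$. The equation says that the injection $W\to1+W$ factors through the other injection. So $W$ is empty, and determinacy applies.

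(iii) *If $B=\sum_jB_j$ is almost terminal, then one summand is almost terminal and the others are almost initial.* Apply Proposition 4.1 with $P=0\times B$. The distinct elements $\mathrm{id}_B$ and $0\to B$ of $L(B)$ have the same image in the pushout. Hence $\mathrm{id}_B$ comes from some $L(B_j)$, that is, $\mathrm{id}_B=\mathrm{in}_jk$. The other summands are almost initial by the dual of (i). Each of them has an arrow $k\,\mathrm{in}_{j'}$ to $B_j$. So $B_j$ is a retract of $B$ and is almost terminal.

The factors of an almost terminal product are almost terminal. Therefore the positions that are almost terminal or almost initial form a set closed under moves. By (ii) this set contains no leaf, and by (ii) and (iii) none of its positions has two winning moves. All these positions are trivial, and hence dead ends.

Suppose the identity of $A_p$ factors through a projection. Then $p$ is branching. By (i), another move from $p$ leads to an almost terminal position, which must be a dead end of $\pi$. This is excluded in a reduced game. ∎

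For a finite $\sigma$-path $u$ from $p$, let $\iota_u:A_{\operatorname{end}u}\to A_p$ be the composite of the injections along $u$.

**Lemma 4.4.** *Let $u,v$ be finite $\sigma$-paths from a branching position of $\sigma$, and suppose $\iota_u=\iota_vk$. Then $v$ is a prefix of $u$. If moreover $u=v$ is a turn, then $k$ is the identity.*

*Proof.* By (2), for the first claim it suffices to show that each $\xi\in[u]$ extends $v$.

If $\xi$ is finite, then $\iota_\xi=\iota_vk'$ for some $k'$. By Lemma 4.3 and Corollary 4.2, $\iota_\xi$ is tight and we can cancel the injections one at a time. So $v$ is a prefix of $\xi$, and $k'$ is the composite of the remaining injections. This also proves the second claim.

If $\xi$ is infinite, it is a winning strategy of $\sigma$. In sets it lies in the image of $\iota_u$, hence in that of $\iota_v$. By (F2) it extends $v$. ∎

### 4.2 Arrows as Strategies

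A *trace* is a sequence of terms in which each term is followed by one of its summands, one of its factors, or its unfolding. On an infinite trace, exactly one of the terms occurring infinitely often is a subterm of all such terms, and it begins with a binder (see [2]). We call it *dominant*, and speak of a $\mu$-trace or a $\nu$-trace accordingly.

An infinite play of $G$ gives a trace through the terms $S_p$ and their unfoldings. Let $p_i$ be the last position, in the order of (1), that is visited infinitely often. Any other such position $q$ has a path to $p_i$ through earlier positions. So $p_i$ is free in $q\rho_1\cdots\rho_{i-1}$, and $S_{p_i}$ is a subterm of $S_q$. Thus $S_{p_i}$ is dominant, and the trace is a $\nu$-trace exactly when $\sigma$ wins the play.

We now label the mediator game of [20] by arrows. Its positions are the arrows $f:A\to B$ of $\mathcal F$. Mediator has the following moves on the left, and their duals on the right.

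* If $A$ is a sum, he may *ask*. His opponent chooses a summand $i$, losing if there is none, and play continues from $f\,\mathrm{in}_i$.
* If $A$ is a product, he may choose a factorization $f=f'\,\mathrm{pr}_i$ and continue from $f'$.
* If $A$ begins with a binder, he may unfold it, composing $f$ with the structure isomorphism.

If $f$ is the identity of a variable, he may stop and win. He loses if he cannot move. He wins an infinite play if it produces an infinite $\mu$-trace on the left or an infinite $\nu$-trace on the right.

The next proof adapts the usual composition of strategies [3, 20]; compare also cut elimination for circular proofs [12, 2].

**Proposition 4.5.** *Mediator has a winning strategy from every arrow of $\mathcal F$.*

*Proof.* Call an arrow *good* if he has one. Identities are good, since he can copy each choice of the opponent to the other side. Injections, projections and structure maps reduce to identities in one move. Tuples and cotuples reduce to their components in one move.

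*Composition.* Let $f:A\to B$ and $g:B\to C$ be good. Run both strategies, keeping the composite of their positions as the current position. Copy a move of the first on $A$, or a move of the second on $C$, whenever one is offered. Otherwise both act on the middle term. If it is a sum or a product, one strategy asks and the other supplies the answer. If it begins with a binder, both unfold it. These steps do not change the composite. If it is a variable, both stop, and so does Mediator.

Consider an infinite run. If the middle trace is finite, one of the two plays is infinite and is won on its outer side. If the middle trace is a $\mu$-trace, the first play is won on the left. If it is a $\nu$-trace, the second play is won on the right. In each case the outer play is infinite and winning.

*Iteration.* Let $I=\mu z.T$, let $f:T[B/z]\to B$ be good, and let $g:I\to B$ be the induced arrow. We show that $kg$ is good for every good $k$ with domain $B$.

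Mediator unfolds on the left and reaches $(kf)\,T(g)$. He then follows a winning strategy for the good arrow $kf$. The current position has the form $k'\,T'(g)$, where $T'$ is reached from $T$ by a trace and $k'$ is the position of that strategy. As long as $T'\ne z$, each move can be copied, by naturality of injections, projections and structure maps. When $T'=z$, the position is $k'g$ with $k'$ good, and he starts again.

If he starts again infinitely often, then $I$ recurs on the left and is a subterm of every left term, so he wins. Otherwise the play eventually copies a single winning play. The two left traces are then substitution instances of one trace from $T$. If infinite, they have the same kind, so he wins again. Coiteration is dual. ∎

### 4.3 From Isomorphisms to Homeomorphisms

**Proposition 4.6.** *Condition 2 of Theorem 3.6 implies condition 3.*

*Proof.* Let $f:A_p\to A_q$ have inverse $g$, and fix winning strategies of Mediator from both arrows.

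Suppose that $p$ is branching and owned by $\sigma$. If $q$ were a leaf or owned by $\pi$, then $g$ would be tight, because $fg$ is tight by Lemma 4.3. So $g$ would factor through an injection. The same holds if $A_q=0$. Then $gf=\mathrm{id}$ would factor through an injection, contrary to Lemma 4.4.

By symmetry and duality, if either position is branching then both are, with the same owner. If neither is branching, Duplicator wins at once, since $0$, $1$ and the variables are distinguished in sets. So assume that both are branching and, by duality, owned by $\sigma$.

For $\xi\in\mathcal T_p$, run the strategy for $f$, answering on the left according to $\xi$. Stop as soon as the right path is a finite turn. When the two paths are $u$ and $v$, the current arrow $k$ satisfies
$$f\iota_u=\iota_vk. \tag{3}$$
Mediator never chooses a projection on the left during this run. If he did, we would have $u=\xi$, and the tight arrow $\iota_\xi=g\iota_vk$ would factor through a projection. If the run is infinite, the left path is finite or won by $\sigma$, so the right path is infinite and won by $\sigma$.

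The right path is therefore always a turn, which we call $\eta\xi$. The map $\eta$ is continuous, since each finite prefix of $\eta\xi$ is produced after reading a finite prefix of $\xi$. In the same way $g$ gives a continuous map $\eta'$.

Let $w$ be a finite prefix of $\eta'\eta\xi$. Using (3) for $g$ and then for $f$, we find a finite prefix $u$ of $\xi$ such that $\iota_u=gf\iota_u$ factors through $\iota_w$. By Lemma 4.4, $w$ is a prefix of $\xi$. Hence $\eta'\eta=\mathrm{id}$, and symmetrically $\eta\eta'=\mathrm{id}$. Duplicator plays the homeomorphism $\eta$.

Suppose Spoiler chooses a finite turn $\xi$, and put $\zeta=\eta\xi$. The two runs stop with $f\iota_u=\iota_\zeta k$ and $g\iota_v=\iota_\xi k'$, for prefixes $u$ of $\xi$ and $v$ of $\zeta$. Then $\iota_u=g\iota_\zeta k$ factors through $\iota_\xi$, so $u=\xi$. Likewise $v=\zeta$. Now $\iota_\xi=\iota_\xi k'k$, so $k'k=\mathrm{id}$ by Lemma 4.4. Likewise $kk'=\mathrm{id}$. Duplicator continues with $k$ and $k'$, resuming the same two plays of Mediator.

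An infinite play of the turn game traces paths $\gamma$ in $G$ and $\delta$ in $H$, and both plays of Mediator follow these paths. Since the first is winning, $\sigma$ wins $\delta$ if he wins $\gamma$. The second gives the converse. ∎

## 5 The Counting Game

We now replace homeomorphisms by numerical data. In any game, let $p$ be a position owned by $\varepsilon$.

An antichain of finite $\varepsilon$-paths from $p$ is *discrete* if every infinite branch of its tree of prefixes is lost by $\varepsilon$. A type $\tau$ is *abundant* at $p$ if there is an infinite antichain of $\varepsilon$-paths from $p$, all of type $\tau$. It is *discretely abundant* if this antichain can be chosen discrete.

Now let the game be reduced and $p$ branching. A *partition* at $p$ is an antichain $D$ of nonempty finite $\varepsilon$-paths from $p$ such that the sets $[u]$, for $u\in D$, cover $\mathcal T_p$. A partition is discrete. Let $\#D(\tau)\in\mathbb N_\omega$ be the number of its members of type $\tau$.

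**Definition 5.1.** A vector over $\mathbb N_\omega$ indexed by types is *admissible* at $p$ if it has the form $\#D+e$, where $D$ is a partition at $p$, $e(\tau)>0$ only for $\tau$ abundant at $p$, and $e(\tau)=\omega$ only for $\tau$ discretely abundant at $p$.

**Definition 5.2.** The *counting game* has the same positions and stopping rule as the turn game. At a pair $(p,q)$ where play continues, Duplicator chooses a matrix over $\mathbb N_\omega$, with rows indexed by the types of $G$ and columns by the types of $H$. Its row sums must be admissible at $p$ and its column sums admissible at $q$. She loses if there is no such matrix.

Spoiler chooses a nonzero entry, with index $((p',i),(q',j))$, and play continues from $(p',q')$. Duplicator wins an infinite play if the greatest $i$ and the greatest $j$ chosen infinitely often have the same parity.

A homeomorphism need not send a basic set to a basic set. We shall see that it sends suitable basic sets to sets lying between two basic sets of the same type. The next lemma shows that such sets can still be counted. A *loop* at $r$ is a nonempty $\varepsilon$-path from $r$ to $r$ of height $h(r)$. Inserting a loop in a path does not change its type.

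**Lemma 5.3.** *Let $V\subseteq\mathcal T_q$ be clopen and contain $[t]$, where $t$ is empty or a loop at $q$. Suppose that $V$ is the disjoint union of open sets $V_i$, for $i\in I$, with*
$$[s_it_i]\subseteq V_i\subseteq[s_i],$$
*where $s_i$ is not a prefix of $t$, and $t_i$ is empty or a loop at $\operatorname{end}s_i$. Then the vector counting the indices $i$ by the type of $s_i$ is admissible at $q$.*

*Proof.* Choose one index for each path that is minimal among the $s_i$ extending $t$, and let $I_0$ be the set of chosen indices. The sets $[s_i]$, for $i\in I_0$, cover $[t]$. Removing the prefix $t$ from these paths gives a partition at $q$ with the same types.

Let $i\notin I_0$. We show that the type of $s_i$ is abundant. If $s_i$ does not extend $t$, it is incomparable with $t$, and the paths $t^ns_i$ form an infinite antichain of that type.

Otherwise $s_i$ extends $s_k$ for some $k\in I_0$. Write $s_it_i=s_kw$. The nonempty sets $[s_it_i]$ and $[s_kt_k]$ are disjoint, so $w$ and $t_k$ are incomparable. The paths $s_kt_k^nw$ then form the required antichain.

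Finally, the paths $s_it_i$ form a discrete antichain. Indeed, an infinite turn has a prefix $u$ such that $[u]$ lies in one $V_i$ or outside $V$, and at most one member of the antichain extends $u$. So a type shared by infinitely many indices is discretely abundant. ∎

**Proposition 5.4.** *If Duplicator wins the turn game from $(p,q)$, then she wins the counting game from $(p,q)$.*

*Proof.* She simulates each round of the turn game by one or more rounds of the counting game. Let $\eta:\mathcal T_p\to\mathcal T_q$ be her current homeomorphism. She keeps finite $\varepsilon$-paths $u$ from $p$ and $v$ from $q$, neither of them a turn, such that
$$[vt]\subseteq\eta[u]\subseteq[v]$$
for some $t$ which is empty or a loop. The position of the counting game is $(\operatorname{end}u,\operatorname{end}v)$. Initially $u,v,t$ are empty.

For each $\xi\in[u]$ choose finite prefixes $u_\xi$ of $\xi$ and $v_\xi$ of $\eta\xi$. If $\xi$ is finite, take the whole turns. Otherwise take $v_\xi$ longer than $vt$, with $[v_\xi]\subseteq\eta[u]$, and such that $\eta\xi$ visits $\operatorname{end}v_\xi$ infinitely often and visits no higher position after $v_\xi$. Then take $u_\xi$ longer than $u$, with $\eta[u_\xi]\subseteq[v_\xi]$.

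Select one turn $\xi_i$ for each minimal path among the $u_\xi$, and write $u_i,v_i$ for its two prefixes. The sets $[u_i]$ partition $[u]$. The set $\eta[u_i]$ is a neighbourhood of $\eta\xi_i$. By the choice of $v_i$,
$$[v_it_i]\subseteq\eta[u_i]\subseteq[v_i]\subseteq\eta[u] \tag{4}$$
for some $t_i$ which is empty or a loop.

Write $u_i=ur_i$ and $v_i=vs_i$. Duplicator plays the matrix that counts the indices $i$ by the types of $r_i$ and $s_i$. Its row sums come from a partition. Its column sums are admissible by Lemma 5.3, applied to $\eta[u]$ with the prefix $v$ removed.

After Spoiler's choice she takes an index $i$ with the chosen types, and replaces $(u,v,t)$ by $(u_i,v_i,t_i)$. If $u_i$ is a turn, then $v_i=\eta u_i$. In that case she treats $u_i$ as Spoiler's move in the turn game and begins its next round.

A finite play stops where the turn game stops, so she wins it. An infinite play traces infinite paths in $G$ and $H$, and she wins if they have the same winner. If infinitely many rounds of the turn game are completed, her strategy guarantees this.

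Otherwise, in the last round, $u$ and $v$ grow to infinite $\varepsilon$-paths $\xi$ and $\zeta$. By (4), the successive sets $\eta[u]$ and the successive sets $[v]$ have the same intersection. So $\xi$ is a turn exactly when $\zeta$ is a turn, and the two paths have the same winner. ∎

**Proposition 5.5.** *The winner of the counting game is decidable. If Duplicator wins, she has a winning strategy with finite memory.*

*Proof.* We first show that the admissible vectors at $p$ are effectively definable in Presburger arithmetic, with $\omega$ coded by a flag. Both kinds of abundance are monadic second-order properties of the tree of paths, so they are decidable. It remains to describe the vectors $\#D$ whose set of infinite coordinates is a given set $I$.

Consider a context-free grammar whose nonterminals are the types $(r,j)$. It has three kinds of productions.

* $(r,j)$ produces a terminal letter naming that type.
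* If $\varepsilon$ owns $r$, then $(r,j)$ produces the concatenation of the nonterminals $(r',\max(j,h(r')))$, one for each move $r\to r'$.
* If $\varepsilon$ owns $r$ and $J\subseteq I$, then $(r,j)$ produces a terminal letter naming $J$, provided there is a partition at $r$ with the following property: after its heights are raised to at least $j$, all its types lie in $I$ and those in $J$ occur infinitely often.

The last proviso is decidable by Rabin's theorem. Start from $(p,h(p))$ with a production of the second kind.

A derivation whose letters $J$ have union $I$ describes a partition whose set of infinite coordinates is $I$. Every such partition arises in this way: cut it at a depth beyond its finitely many members with type outside $I$. Parikh's theorem [17] says that the letter counts of a context-free language form an effectively semilinear set. This gives the required definition.

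We can therefore decide which sets of pairs of types are the supports of legal matrices. Only the support of a matrix affects the rest of a play. Fixing one matrix for each position and each possible support, we obtain a game on a computable finite graph with an ω-regular winning condition. By the theorem of Büchi and Landweber [5], such a game is decidable and its winner has a strategy with finite memory. ∎

## 6 Strategies as Isomorphisms

It remains to turn a winning strategy in the counting game into a natural isomorphism.

### 6.1 Three Laws

Write $\omega\cdot A=\mu z.(A+z)$, with constructors $o:A\to\omega\cdot A$ and $s:\omega\cdot A\to\omega\cdot A$. For finite $n$, write $n\cdot A$ for the $n$-fold sum. The first law below is standard; compare [6].

**Proposition 6.1.**

1. *The functor $\omega\cdot(-)$ preserves finite sums.*
2. *$\mu z.(A+z+z)\cong\mu z.(A+z)$.*
3. *$\nu z.(A+A+B+z)\cong\nu z.(A+B+z)$.*

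*Proof.* We use definitions by primitive recursion and corecursion, which have unique solutions since there are products and sums. All arrows constructed are natural in $A$ and $B$.

(1) The pair $(\omega\cdot A,s)$ is free on $A$ among objects with an endomorphism. Finite sums of such objects are computed on the underlying objects.

(2) Let $N=\omega\cdot A$, and let $M=\mu z.(A+z+z)$ have constructors $a,d_1,d_2$. We convert between unary and binary notation. Define $D_1,D_2:N\to N$ and $c:M\to M$ by
$$D_io=s^io,\quad D_is=s^2D_i;\qquad ca=d_1a,\quad cd_1=d_2,\quad cd_2=d_1c.$$
Then $D_2=sD_1$, $D_1s=sD_2$, $c^ia=d_ia$ and $c^2d_i=d_ic$. Define $f:M\to N$ and $g:N\to M$ by
$$fa=o,\quad fd_i=D_if;\qquad go=a,\quad gs=cg.$$
Both $fc$ and $sf$ solve the equations $ka=so$, $kd_1=D_2f$, $kd_2=D_1k$. So $fc=sf$. Both $gD_i$ and $d_ig$ solve $ko=d_ia$, $ks=c^2k$. So $gD_i=d_ig$. Hence $fg$ and $gf$ are endomorphisms of initial algebras, and are identities.

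(3) Let $T=\nu z.(A+B+z)$, with constructors $[\alpha,\beta,\delta]:A+B+T\to T$. For $e:Z\to Z+C$ and $c:C\to T$, the equation $f=[\delta f,c]e$ has a unique solution. In particular there are unique $a,b:T\to T$ that commute with $\delta$ and satisfy
$$a\alpha=\delta\alpha,\quad a\beta=\beta;\qquad b\alpha=\alpha,\quad b\beta=\delta\beta.$$
Uniqueness gives $ab=ba=\delta$. It follows that $[\alpha,a]:A+T\to T$ has the inverse $k$ given by $k\alpha=\mathrm{in}_1$, $k\beta=\mathrm{in}_2\beta$ and $k\delta=\mathrm{in}_2b$.

Put $C=A+A+B$ and $c=[\alpha,\delta\alpha,\beta]$. Then $[\delta a,c]:T+C\to T$ is invertible. Its inverse is a final coalgebra provided that, for each $e:Z\to Z+C$, there is exactly one solution of
$$f=[\delta af,c]\,e. \tag{5}$$

For $f:Z\to T$, define $\bar f:\omega\cdot Z\to T$ by $\bar fo=f$ and $\bar fs=a\bar f$. By part 1, $e$ induces $e':\omega\cdot Z\to\omega\cdot Z+\omega\cdot C$, which commutes with $o$ and $s$. Let $F$ be the unique solution of
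$$F=[\delta Fs,\bar c]\,e'.$$
Suppose $f$ solves (5). Then $[\delta\bar fs,\bar c]e'$ satisfies the equations defining $\bar f$. So $\bar f=F$ and $f=Fo$, which proves uniqueness.

For existence, both $Fs$ and $aF$ solve $F'=[\delta F's,a\bar c]e'$. Hence $Fs=aF$, and therefore $Fo$ solves (5). ∎

**Lemma 6.2.** *Suppose that a game has no positions of $\pi$ and that $\sigma$ loses all its infinite plays. Then $|G|_p\cong\sum_xn_x\cdot x$, where $n_x\in\mathbb N_\omega$ is the number of paths from $p$ to a leaf labelled $x$.*

*Proof.* Unfolding gives $A+\omega\cdot A\cong\omega\cdot A$. Unfolding the left side of the second law then gives $\omega\cdot A\cong\omega\cdot A+\omega\cdot A$.

By the Bekič property, $\mu z.(A+z+z)\cong\mu z.\,\omega\cdot(A+z)$. Unfolding this gives $\omega\cdot A\cong\omega\cdot(A+\omega\cdot A)\cong\omega\cdot(\omega\cdot A)$. Together with the first law, these show that coefficients add and multiply as in $\mathbb N_\omega$. For $1\le n\le\omega$ we then have
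$$\mu z.(A+n\cdot z+z)\cong\mu z.\,\omega\cdot(A+n\cdot z)\cong\mu z.\,\omega\cdot(A+z)\cong\omega\cdot A.$$
Thus $\mu z.(A+n\cdot z)\cong(1+n+n^2+\cdots)\cdot A$ for every $n\in\mathbb N_\omega$.

By Lemma 2.1 we may give all positions height $1$. Elimination (1) is then the usual elimination of states for counting the paths of a graph. ∎

### 6.2 Shortcuts

Let $r$ be owned by $\varepsilon$, and let $\tau=(r',j)$ with $j\ge2$. A *shortcut* of type $\tau$ at $r$ is one of the following additions to a game. The new positions are owned by $\varepsilon$.

* A shortcut of multiplicity $1$ adds a position $d$ of height $j$ and moves $r\to d\to r'$.
* A shortcut of multiplicity $\omega$ adds positions $c,d$ and moves $r\to c$, $c\to c$ and $c\to d\to r'$. Here $d$ has height $j$, and $c$ has height $0$ or $1$, chosen so that staying at $c$ is lost by $\varepsilon$.

**Lemma 6.3.** *Adding a shortcut of multiplicity $1$ and abundant type, or of multiplicity $\omega$ and discretely abundant type, does not change the denotation of any old position, up to isomorphism.*

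*Proof.* By duality let $\varepsilon=\sigma$. Let $W$ be an antichain witnessing the hypothesis. By König's lemma its tree of prefixes has an infinite branch $\xi$, and members of $W$ leave $\xi$ at infinitely many prefixes.

Choose two such prefixes $u$ and $ut$ with the same type, so that $h(t)$ is the greatest height occurring infinitely often on $\xi$. Let $uw\in W$ leave $\xi$ at $u$. The paths $ut^nw$ form an antichain of type $\tau$. If $W$ is discrete, $\sigma$ loses $t^\omega$.

Define a schedule whose indices are the old positions, each path being labelled by its end. For $q\ne r$, let $D_q$ be the set of moves from $q$. Let $R$ be the set of proper prefixes of the paths $ut^nw$, and let $D_r$ consist of the minimal paths from $r$ outside $R$.

In the enlarged game use the same schedule, adding to $D_r$ each path that consists of a member of $R$ ending at $r$ followed by a passage through the shortcut. All added paths have type $\tau$, since members of $R$ have height at most $j$.

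Only the term $B_r$ differs between the two return systems. The paths $ut^n$ all have the same type, so the cut tree is periodic along $ut^\omega$. Put $y=y_{r',j}$. By Lemma 2.1 we may eliminate the entry to the cycle $t$ last. The two versions of $B_r$ then become
$$C+\theta z.(y+C'+z)\qquad\text{and}\qquad C+m\cdot y+\theta z.(y+C'+n\cdot y+z).$$
Here $C,C'$ are sums of variables, and either $m,n$ are finite or $\theta=\mu$.

Let $L=\theta z.(y+C'+z)$. Adding $m\cdot y$ or $n\cdot y$ under the binder does not change $L$, by the third law if $\theta=\nu$ and by Lemma 6.2 if $\theta=\mu$. Adding $m\cdot y$ and unfolding once gives
$$L\cong m\cdot y+y+C'+L\cong m\cdot y+L.$$
The two terms are therefore isomorphic, and Lemma 2.3 applies. ∎

From now on all heights of the reduced games $G,H$ are at least $2$, as can be arranged by adding $2$.

**Definition 6.4.** A *chart* of $G$ consists of a finite set $Q$, positions $p_k$ of $G$ for $k\in Q$, and a game $K$ of the following form. Each $k\in Q$ is a position of height $0$, with the owner or label of $p_k$. The rest of $K$ consists of finitely many shortcuts between these positions.

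Let $n(k,k',i)$ be the total multiplicity of the shortcuts of type $(k',i)$ at $k$. If $p_k$ is not branching, there are no shortcuts at $k$. If it is branching, the vector
$$(p',i)\longmapsto\sum_{k':\,p_{k'}=p'}n(k,k',i)$$
must be admissible at $p_k$.

**Proposition 6.5.** *For every chart, $|K|_k\cong|G|_{p_k}$.*

*Proof.* For branching $p_k$, write the admissible vector as $\#D_k+e_k$. We can split $n=d+e$ so that $d(k,-,-)$ sums to $\#D_k$ and $e(k,-,-)$ sums to $e_k$ in the sense of Definition 6.4. Label $D_k$ so that exactly $d(k,k',i)$ of its members have label $k'$ and type $(p_{k'},i)$.

Being a labelled partition with these prescribed numbers is a monadic second-order property. By Rabin's theorem we may take the labelled partition to be regular. Put $D_k=\emptyset$ for the other $k$. This defines a schedule. Let $\hat G$ be its cover, and identify $k$ with the corresponding root.

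Obtain $G^\sharp$ from $\hat G$ by adding shortcuts of type $(k',i)$ at each root $k$. If $e(k,k',i)$ is finite, add that many of multiplicity $1$. Otherwise add one of multiplicity $\omega$. A passage through such a shortcut has height $i$, since $(p_{k'},i)$ is the type of a path from $p_k$.

Schedule both $G^\sharp$ and $K$ by cutting at the first return to $Q$. Partitions are discrete, so Lemma 6.2 shows that in both games
$$B_k\cong\sum_{k',i}n(k,k',i)\cdot y_{k',i}$$
when $\sigma$ owns $k$. The dual formula holds when $\pi$ owns $k$, and leaves give the same variable. Hence $|K|_k\cong|G^\sharp|_k$ by Lemma 2.3.

The types of the shortcuts in $G^\sharp$ lie over abundant types of $G$, but need not be abundant in $\hat G$. We deal with this by adding further shortcuts to both games.

Let $N$ be the number of shortcuts in $G^\sharp$. Form $G^+$ from $G$ by adding, at each branching position, $N$ shortcuts of multiplicity $1$ for every abundant type and $N$ of multiplicity $\omega$ for every discretely abundant type. By Lemma 6.3, this changes no denotation.

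Let $\hat p$ be a position of $\hat G$ over $p$, and let $\tau$ be abundant at $p$. Lift a witnessing antichain to $\hat p$. Infinitely many of the lifts have the same type, so some type over $\tau$ is abundant at $\hat p$. The same argument applies to discrete abundance. Both properties persist when shortcuts are added.

By Lemma 6.3 we can therefore add shortcuts to $G^\sharp$, without changing denotations, until each $\hat p$ has exactly as many shortcuts of each multiplicity over each $\tau$ as $p$ has in $G^+$. The resulting game is a cover of $G^+$. Lemma 2.2 gives $|G^\sharp|_k\cong|G^+|_{p_k}\cong|G|_{p_k}$. ∎

**Proposition 6.6.** *If Duplicator wins the counting game from $(p,q)$, then $|G|_p\cong|H|_q$.*

*Proof.* Take a winning strategy with finite memory. Let $Q$ be the finite set of its reachable configurations. Each $k\in Q$ consists of a memory state and a pair $(p_k,q_k)$, and these two positions have the same owner or label.

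If play continues at $k$, the strategy gives a matrix. Each nonzero entry, with index $((p',i),(q',j))$, determines a next configuration $k'$. Add shortcuts from $k$ to $k'$ whose total multiplicity is that entry.

Giving these shortcuts the heights $i$ produces a chart $K_1$ of $G$. Giving them the heights $j$ produces a chart $K_2$ of $H$. The two charts have the same equations.

A closed path either stays at a position $c$ of a shortcut, where the heights agree, or can be repeated forever in a play that follows the strategy. In both cases its maxima in $K_1$ and $K_2$ have the same parity. By Lemma 2.1 and Proposition 6.5,
$$|G|_{p_k}\cong|K_1|_k\cong|K_2|_k\cong|H|_{q_k}.\qquad∎$$

*Proof of Theorem 3.6.* Condition 1 implies condition 2, which implies condition 3 by Proposition 4.6. Condition 3 implies that Duplicator wins the counting game, by Proposition 5.4. This implies condition 1 by Proposition 6.6. All these conditions are thus equivalent, and Proposition 5.5 decides them. ∎

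### 6.3 Consequences and Examples

Together with (F1), the theorem gives:

**Corollary 6.7.** *It is decidable whether two μ-terms denote naturally isomorphic functors in every μ-bicomplete category.*

**Corollary 6.8.** *It is decidable whether two ω-regular languages, with the topology induced by the Cantor topology, are homeomorphic.*

*Proof.* Regard a deterministic parity automaton as a game in which $\sigma$ owns every position. Its winning plays form a space homeomorphic to the language. A position is trivial exactly when it has at most one winning play, so reduction detects the languages with zero or one element.

For any other language, reduction removes useless branches, contracts forced moves and replaces isolated winning plays by finite turns. The space of turns from the initial position is therefore homeomorphic to the language. Every finite turn ends at a dead end of $\pi$. So Duplicator wins the turn game exactly when the two spaces are homeomorphic. ∎

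**Example 6.9.** The terms $\nu z.(z+z)$ and $\nu z.(z+z+z)$ are isomorphic, since both give the Cantor space. The term $\nu x.\mu y.(x+y)$ denotes a set of the same cardinality. It is not isomorphic to them, since its space of turns is not compact.

**Example 6.10.** The terms $\mu x.\nu y.(x+y)$ and $\mu x.\nu y.(x+y+\nu z.(x+z))$ both give nonempty countable metrizable spaces without isolated points. By Sierpiński's characterization of the rationals these spaces are homeomorphic. The two terms are therefore isomorphic in every μ-bicomplete category.

**Example 6.11.** For variables $a,b$, compare $\mu z.(a+b\times z)$ with $\nu z.(a+b\times z)$. Duplicator survives every finite number of rounds. Spoiler wins by always choosing the turn that leads back towards $z$, since the two resulting paths have different winners. On the other hand, $\mu z.(1+0\times z)$ and $\nu z.(1+0\times z)$ are both trivial and denote $1$, although $0\times z\cong0$ fails in general.

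## 7 Conclusions

Theorem 3.6 proves the conjecture of [21]. Up to isomorphism in all μ-bicomplete categories, a reduced parity game is determined by the topology of its turns, the way in which turns follow one another, and the winners of its plays. The proof also shows where isomorphisms come from. Beyond the standard fixed point identities, Lemmas 2.1 and 2.2, and the commutative monoid laws for sums and products, it uses only the collapse of trivial games and the three laws of Proposition 6.1 with their duals.

We have not determined the complexity of the decision problem. A direct description of the admissible vectors, avoiding Rabin's and Parikh's theorems, would be a first step.

The theorem concerns categories in which no distributive law is assumed. With distributivity, Whitman's condition fails and there are more isomorphisms. Our methods leave open whether those also admit a game-theoretic description.
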